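\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[vlined,ruled]{algorithm2e}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A Short Analysis of Squared-Weight Local Search\\ for Maximum Weighted $k$-Set Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Berman's local search for weighted $k$-set packing, which compares solutions by the sum of their squared weights. Thiery and Ward proved two guarantees for this algorithm, using exchanges of size $k^2(k-1)+k$ and $2k^2(k-1)+k$. Their approximation factors are $1.811$ and $1.786$ when $k=3$, and approach $\frac k2+\frac14$ and $\frac k2+\frac16$ as $k$ grows.

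We derive both guarantees from one short argument. For every $k\ge3$, it shows that exchanges of size $k^2$ already give the smaller factor $\frac{k^2+1}{2\sqrt{k^2-1}}$, which is below $1.768$ for $k=3$ and always below $\frac k2+\frac{7}{8k}$. The proof consists of one exchange inequality, a degree count, and one use of the AM--GM inequality. It applies to maximum weight independent set in any $(k+1)$-claw free graph.
\end{abstract}

\section{Introduction}

An instance of weighted $k$-set packing is a family of weighted sets of size at most $k$, and the task is to select pairwise disjoint sets of largest total weight. The problem is NP-hard for every $k\ge3$~\cite{Karp}. Its \emph{conflict graph} has the sets as vertices, with two sets adjacent when they intersect, so packings correspond to independent sets. No vertex of this graph has $k+1$ pairwise non-adjacent neighbours; that is, the graph is \emph{$(k+1)$-claw free}. We use only this property, and so we work with independent sets in such graphs throughout.

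Local search with exchanges of constant size achieves a factor of $\frac k2+\e$ for unit weights~\cite{HS}, but only $k-1+\e$ for general weights~\cite{AH}. Berman~\cite{Berman} reached $\frac{k+1}2+\e$ by accepting an exchange whenever it increases the sum of the \emph{squared} weights. Neuwohner~\cite{Neu21} was the first to show that larger exchanges improve on this factor. Thiery and Ward~\cite{TW} then obtained a substantial improvement for every $k\ge3$, including a factor of $1.786$ for $k=3$.

The analysis in~\cite{TW} links vertices of the current solution whose weights are within a threshold of each other. It has separate estimates for the isolated vertices, isolated edges and larger components of the resulting graph. The larger components are cut into small trees, in a different way for each of the two guarantees, and each tree is handled by induction.

\subsection*{Our Results}

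We show that the threshold, the three cases and the tree decompositions can all be dispensed with. Doing so also reduces both the exchange size and the approximation factor.

\begin{theorem}\label{thm:gap}
Let $k\ge3$ and let $G$ be a $(k+1)$-claw free graph with non-negative vertex weights $w$. Let $A$ be an independent set whose squared weight cannot be increased by an exchange adding at most $k^2$ vertices. Then every independent set $O$ satisfies
\[
w(O)\le\alpha_k\,w(A),\qquad\text{where}\quad \alpha_k\triangleq\frac{k^2+1}{2\sqrt{k^2-1}}.
\]
\end{theorem}

In Section~\ref{sec:final} we state the main theorem of~\cite{TW} in full and deduce it from Theorem~\ref{thm:gap}, including its polynomial running time. Table~\ref{tab:ratio} compares the factors.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
 & \multicolumn{2}{c}{Thiery and Ward~\cite{TW}} & Theorem~\ref{thm:gap}\\
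\cmidrule(lr){2-3}\cmidrule(lr){4-4}
Exchange size: & $k^2(k-1)+k$ & $2k^2(k-1)+k$ & $k^2$\\
\midrule
$k=3$ & 1.811 & 1.786 & 1.768\\
$k=4$ & 2.290 & 2.249 & 2.195\\
$k=5$ & 2.781 & 2.731 & 2.654\\
$k=10$ & 5.264 & 5.198 & 5.076\\
$k\to\infty$ & $\frac k2+\frac14+o(1)$ & $\frac k2+\frac16+o(1)$ & $\frac k2+O(\frac1k)$\\
\bottomrule
\end{tabular}
\caption{Approximation factors of squared-weight local search.}
\label{tab:ratio}
\end{table}

The proof regards each vertex of $O$ as an edge between its two heaviest neighbours in $A$. Each vertex of $A$ has a \emph{slack}, which measures how far Berman's exchange at that vertex is from improving. One exchange per star of this graph shows that slack must be present around every edge (Lemma~\ref{lem:star}). Since the degrees are at most $k$, these bounds can be added up (Lemma~\ref{lem:count}). Finally, one inequality converts squared weights to weights for each vertex of $O$ (Lemma~\ref{lem:vertex}). That inequality holds whatever the ratio between the two heaviest neighbours, which is why no threshold is needed.

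Several ingredients come from earlier work. Assigning each vertex of $O$ to its heaviest neighbour is due to Berman~\cite{Berman}. From Thiery and Ward~\cite{TW} we take the accounting by slack, and the observation that overlapping exchanges, such as those along a star, cannot all be tight. The graph on the two heaviest neighbours, and the quantity we write as $u_o^+/m_o$, appear in the work of Neuwohner~\cite{Neu21,Neu24}. Lemma~\ref{lem:count} is a weighted count in the spirit of Hurkens and Schrijver~\cite{HS}. Our contribution is Lemma~\ref{lem:vertex} and the way it combines with this count. No result from these papers is assumed.

\subsection*{Further related work}

Neuwohner~\cite{Neu24} obtained the factor $\frac k2+o(1)$, as $k\to\infty$, with exchanges of logarithmic size. She also showed that such exchanges cannot beat $\frac k2$ for any power of the weights. For $k=3$, Thiery's thesis~\cite{Thesis} improves the factor for squared weights to $1.761+\e$ and then to $\sqrt3$, which is optimal for this objective; see the account in~\cite{TX}. That analysis extends the one in~\cite{TW} by a reduction to high girth and a decomposition with several layers of thresholds.

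Other algorithms give better factors than ours. For $k=3$, Tong and Xu~\cite{TX} obtain $1.6908$ by adding a second phase to Thiery's search. Wang, Yu and Yu~\cite{WYY} obtain $\frac32+\e$ with the power $12/7$ and a second phase; their analysis also tracks residual budgets, through a recursion on trees. For large $k$, factors below $\frac k2$ are given by Neuwohner~\cite{Neu23}, Singer and Thiery~\cite{ST}, and Taziki and Zenklusen~\cite{TZ}, and further progress is announced in~\cite{Almost,Settling}. Our aim is a short proof for the plain squared-weight algorithm with small exchanges.

\section{Preliminaries}\label{sec:prelim}

Let $k\ge3$ and let $G=(V,E)$ be $(k+1)$-claw free, with weights $w_v\ge0$. For $S\subseteq V$ we write $w(S)\triangleq\sum_{v\in S}w_v$ and $w^2(S)\triangleq\sum_{v\in S}w_v^2$, and we abbreviate $S\setminus\{v\}$ to $S-v$. For disjoint $C,S\subseteq V$, the set $N(C,S)$ consists of the vertices of $S$ with a neighbour in $C$. For a real number $x$, let $x^+\triangleq\max\{x,0\}$ and $x^-\triangleq\max\{-x,0\}$. Algorithm~\ref{alg:ls} is the procedure we analyze.

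\begin{algorithm}[ht]
\caption{Squared-weight local search with exchanges of size $r$}\label{alg:ls}
\SetArgSty{textrm}
$S\gets$ any independent set (for instance, the greedy solution)\;
\While{some independent $C\subseteq V\setminus S$ has $|C|\le r$ and $w^2(C)>w^2(N(C,S))$}{
  $S\gets(S\setminus N(C,S))\cup C$\;
}
\Return{$S$}
\end{algorithm}

Fix $A$ and $O$ as in Theorem~\ref{thm:gap}. Vertices of weight zero can be discarded from both sets. So can the vertices of $A\cap O$, because they have no neighbours in $A\cup O$ and $\alpha_k\ge1$. We therefore assume that $A$ and $O$ are disjoint and that all their weights are positive. Write $N(C)$ for $N(C,A)$ and $N(o)$ for $N(\{o\},A)$. We use just two facts: each $a\in A$ has at most $k$ neighbours in $O$, and
\begin{equation}\label{eq:lo}
w^2(C)\le w^2(N(C))\qquad\text{for all $C\subseteq O$ with $|C|\le k^2$.}
\end{equation}

By~\eqref{eq:lo}, every $o\in O$ has a neighbour in $A$. Let $\pi(o)$ be a heaviest vertex of $N(o)$ and let $m_o$ be its weight. If $|N(o)|\ge2$, let $\pi'(o)$ be a heaviest vertex of $N(o)-\pi(o)$ and let $z_o$ be its weight; otherwise let $z_o=0$. For $o\in O$ and $a\in A$, define
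\begin{align*}
u_o&\triangleq w_o^2-w^2(N(o)-\pi(o)), & h_o&\triangleq z_o^2-u_o^-,\\
C_a&\triangleq\{o\in O:\pi(o)=a,\ u_o>0\}, & \Delta_a&\triangleq w_a^2-\sum_{o\in C_a}u_o.
\end{align*}
Here $u_o$ is the gain from adding $o$ once the removal of $\pi(o)$ has been paid for, and $\Delta_a$ is the \emph{slack} of the exchange that adds $C_a$. If the removal of $\pi'(o)$ has been paid for as well, the gain is $u_o+z_o^2=u_o^++h_o$. Thus $h_o$ is the part of this gain that the slacks do not record. Note that $h_o=0$ when $|N(o)|=1$.

Let $D\triangleq\sum_{a\in A}\Delta_a/w_a$ be the total slack. Grouping the vertices of $O$ by $\pi(o)$ gives
\begin{equation}\label{eq:id}
\sum_{o\in O}\frac{u_o^+}{m_o}=\sum_{a\in A}\frac{w_a^2-\Delta_a}{w_a}=w(A)-D.
\end{equation}

\section{An Analysis Using Star Exchanges}\label{sec:analysis}

We first bound the quantities $h_o$ in terms of $D$. We then bound each weight $w_o$ in terms of $u_o^+$ and $h_o$, with coefficients chosen so that $D$ cancels against~\eqref{eq:id}. The exchanges we use are described by the following graph.

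\begin{definition}[Exchange Graph $H$]
The multigraph $H$ has vertex set $A$. Each $o\in O$ with $|N(o)|\ge2$ is an edge of $H$ joining $\pi(o)$ and $\pi'(o)$. We write $E_v$ for the set of edges at $v\in A$ and, for $o\in E_v$, we write $v_o$ for the end of $o$ other than $v$.
\end{definition}

The graph $H$ has no loops, and $|E_v|\le k$ for every $v\in A$.

\subsection{Bounding the slack}

\begin{lemma}\label{lem:star}
Let $v\in A$ and $F\subseteq E_v$, and let $T=\{v\}\cup\{v_o:o\in F\}$. Then
\[
\sum_{o\in F}h_o\le\sum_{a\in T}\Delta_a.
\]
In particular, taking $F=\emptyset$ shows that $\Delta_v\ge0$.
\end{lemma}

\begin{proof}
Consider the exchange that adds $C=F\cup\bigcup_{a\in T}C_a$. Every $o\in C$ has $\pi(o)\in T$, and every $o\in F$ also has $\pi'(o)\in T$. The vertex $v$ has at most $k$ neighbours in $O$. Each of the at most $k$ other vertices of $T$ shares one of these, and so has at most $k-1$ further neighbours in $O$. Hence $|C|\le k+k(k-1)=k^2$, and~\eqref{eq:lo} gives
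\[
w^2(C)\le w^2(T)+\sum_{o\in C}w^2(N(o)\setminus T)
\le w^2(T)+\sum_{o\in C}w^2(N(o)-\pi(o))-\sum_{o\in F}z_o^2.
\]
Equivalently, $\sum_{o\in C}u_o+\sum_{o\in F}z_o^2\le w^2(T)$. The members of $C$ with $u_o>0$ are exactly the members of the disjoint sets $C_a$ for $a\in T$, and all other members of $C$ lie in $F$. Therefore
\[
\sum_{o\in C}u_o=w^2(T)-\sum_{a\in T}\Delta_a-\sum_{o\in F}u_o^-.
\]
Substituting this into the previous inequality proves the lemma.
\end{proof}

Next we add up these inequalities over all vertices of $H$.

\begin{lemma}\label{lem:count}
$\displaystyle\sum_{o\in O}\frac{h_o}{m_o}\le\frac{k+1}{2}\,D$.
\end{lemma}

\begin{proof}
Fix $v\in A$ and apply Lemma~\ref{lem:star} to $F=\{o\in E_v:h_o>\Delta_{v_o}\}$. Slacks are non-negative, so $\sum_{a\in T}\Delta_a\le\Delta_v+\sum_{o\in F}\Delta_{v_o}$ even when $F$ contains parallel edges. Thus
\begin{equation}\label{eq:trunc}
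\sum_{o\in E_v}(h_o-\Delta_{v_o})^+\le\Delta_v.
\end{equation}
Add $\Delta_v$ to each of the at most $k$ terms on the left, divide by $w_v$, and sum over $v$ to get
\[
\sum_{v\in A}\sum_{o\in E_v}\frac{\Delta_v+(h_o-\Delta_{v_o})^+}{w_v}\le(k+1)D.
\]
An edge $o$ with ends $a$ and $b$ appears twice on the left. Both numerators are non-negative and $w_a,w_b\le m_o$, so its contribution is
\[
\frac{\Delta_a+(h_o-\Delta_b)^+}{w_a}+\frac{\Delta_b+(h_o-\Delta_a)^+}{w_b}
\ge\frac{\Delta_a+(h_o-\Delta_b)+\Delta_b+(h_o-\Delta_a)}{m_o}=\frac{2h_o}{m_o}.
\]
Every $o\in O$ that is not an edge of $H$ has $h_o=0$, and the lemma follows.
\end{proof}

\subsection{Bounding the weight of a single vertex}

The next lemma passes from squared weights to weights. For $\kappa=0$ it is the inequality behind Berman's analysis.

\begin{lemma}\label{lem:vertex}
For every $o\in O$ and every $0\le\kappa\le1$,
\[
2\sqrt{1+\kappa}\;w_o\le w(N(o))+(1+\kappa)\frac{u_o^+}{m_o}+\kappa\,\frac{h_o}{m_o}.
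\]
\end{lemma}

\begin{proof}
Both sides scale linearly with the weights, so assume $m_o=1$. Write $z=z_o\in[0,1]$, $u=u_o$ and $y=w(N(o)-\pi(o))$. Every vertex of $N(o)-\pi(o)$ has weight at most $z$, so $w_o^2\le zy+u$. The right-hand side of the lemma equals $P+Q$, where
\[
P=1+\kappa z^2,\qquad Q=y+(1+\kappa)u^+-\kappa u^-.
\]
Since $P-(1+\kappa)z=(1-z)(1-\kappa z)$ and $z,\kappa\in[0,1]$, we have
\[
P\ge(1+\kappa)z,\qquad P\ge1,\qquad \kappa P\le1+\kappa.
\]
Applying these three bounds to the three terms of $Q$, in order, gives
\[
PQ\ge(1+\kappa)(zy+u^+-u^-)\ge(1+\kappa)w_o^2.
\]
In particular $Q\ge0$, and so $P+Q\ge2\sqrt{PQ}\ge2\sqrt{1+\kappa}\,w_o$.
\end{proof}

\subsection{Combining the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Set $\kappa=\frac2{k-1}$. Then $\kappa\le1$ and $\kappa\cdot\frac{k+1}2=1+\kappa$. Sum Lemma~\ref{lem:vertex} over all $o\in O$. Using $\sum_{o\in O}w(N(o))\le k\,w(A)$, identity~\eqref{eq:id} and Lemma~\ref{lem:count} for the three terms, we obtain
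\[
2\sqrt{1+\kappa}\;w(O)\le k\,w(A)+(1+\kappa)\bigl(w(A)-D\bigr)+\kappa\,\frac{k+1}{2}\,D=(k+1+\kappa)\,w(A).
\]
As $k+1+\kappa=\frac{k^2+1}{k-1}$ and $1+\kappa=\frac{k+1}{k-1}$, this says that $w(O)\le\alpha_kw(A)$.
\end{proof}

\section{Our final guarantees}\label{sec:final}

It remains to compare $\alpha_k$ with the factors of Thiery and Ward. These are defined through
\begin{align*}
\rho_k(\e)&\triangleq\Bigl(k-\tfrac1{\sqrt{1-\e}}\Bigr)\bigl(1-\sqrt{1-\e}\bigr),\\
\tau'_k&\triangleq\max_{0\le\e\le1/2}\min\Bigl\{\tfrac{1-\e}{2-\e},\ \rho_k(\e)\Bigr\},\\
\tau_k&\triangleq\max_{0\le\e\le1/2}\min\Bigl\{\tfrac{2(1-\e)}{3-\e},\ \rho_k(\e),\ 2-\tfrac1{\sqrt{1-\e}}\Bigr\}.
\end{align*}

\begin{theorem}[Main theorem of~\cite{TW}]\label{thm:tw}
Fix $k\ge3$. For maximum weight independent set in $(k+1)$-claw free graphs, and hence for weighted $k$-set packing, Algorithm~\ref{alg:ls} has approximation factor at most
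\begin{itemize}
\item $\frac{k+1-\tau'_k}{2}$ with exchanges of size $k^2(k-1)+k$, and
\item $\frac{k+1-\tau_k}{2}$ with exchanges of size $2k^2(k-1)+k$.
\end{itemize}
With suitably rounded weights, it attains these factors in polynomial time. Both sequences are non-decreasing in $k$, with $\tau'_3/2\ge0.189$, $\tau_3/2\ge0.214$, $\tau'_k\to1/2$ and $\tau_k\to2/3$.
\end{theorem}

\begin{proof}
Both exchange sizes are at least $k^2$, so Theorem~\ref{thm:gap} applies to the output. We claim that $\tau'_k$ and $\tau_k$ are strictly smaller than $\sigma_k\triangleq k+1-2\alpha_k$. This gives the two factors with room to spare, and that room absorbs the arbitrarily small loss from rounding (Lemma~\ref{lem:round}). The maxima are attained, so it suffices to consider each $\e\in[0,1/2]$ separately.

Suppose that $\e<\frac2{k+1}$. Then $x=\sqrt{1-\e}$ exceeds $x_0=\sqrt{\frac{k-1}{k+1}}$. The function $kx+1/x$ is strictly increasing for $x\ge x_0$, since $x_0^2>1/k$, and its value at $x_0$ is $2\alpha_k$. Hence $\rho_k(\e)=k+1-(kx+1/x)<\sigma_k$.

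Suppose instead that $\e\ge\frac2{k+1}$. From $(2\alpha_k)^2=k^2+3+\frac4{k^2-1}\le k^2+\frac72$ we get $2\alpha_k<k+\frac7{4k}$. Therefore
\[
\frac{1-\e}{2-\e}\le\frac{2(1-\e)}{3-\e}\le1-\frac{k+3}{3k+1}<1-\frac7{4k}<\sigma_k,
\]
where the third inequality is $4k^2-9k-7>0$, which holds for $k\ge3$. This proves the claim.

The last sentence of the theorem concerns only the formulas. Monotonicity holds because $\rho_k(\e)$ is non-decreasing in $k$. Substituting $\e=0.3918$ and $\e=0.4533$ gives $\tau'_3\ge0.378$ and $\tau_3\ge0.429$. The first terms of the minima show that $\tau'_k\le1/2$ and $\tau_k\le2/3$. For fixed $\e>0$ we have $\rho_k(\e)\to\infty$ as $k\to\infty$, so letting $\e\to0$ afterwards gives the two limits.
\end{proof}

\section{Conclusion and Future directions}

Exchanges along single stars suffice to bring squared-weight local search within $\frac7{8k}$ of the barrier $\frac k2$. The exchange size $k^2$ is used only to obtain~\eqref{eq:trunc}, and it can be traded against the approximation factor. Stars with at most $j\le k$ edges need exchanges of size $k+j(k-1)$. They show that any $j$ terms of~\eqref{eq:trunc} sum to at most $\Delta_v$, so that the whole sum is at most $\frac kj\Delta_v$. Lemma~\ref{lem:count} then holds with $c=\frac{k(j+1)}{2j}$ in place of $\frac{k+1}2$, and taking $\kappa=\frac1{c-1}$ gives the factor $\frac{k+1+\kappa}{2\sqrt{1+\kappa}}$. For example, exchanges of size $5$ give $1.838$ when $k=3$. We do not know the exact locality gap for exchanges of size $k^2$, or whether an equally short argument reaches $\sqrt3$ for $k=3$.

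\appendix
\section{Bounding the number of exchanges}

For completeness we include the standard rounding argument, as used by Berman~\cite{Berman}.

\begin{lemma}\label{lem:round}
Fix $k\ge3$, $r\ge k^2$ and a rational $0<\delta<1$. The weights can be rounded so that Algorithm~\ref{alg:ls} runs in polynomial time and has approximation factor at most $\alpha_k/(1-\delta)$ for the original weights.
\end{lemma}

\begin{proof}
Let $n=|V|$ and $W=\max_vw_v$, which we may assume is positive. Set $\theta=\delta W/n$ and run the algorithm with the weights $\tilde w_v=\lfloor w_v/\theta\rfloor$. The quantity $\tilde w^2(S)$ is an integer between $0$ and $n^3/\delta^2$, and it increases with every exchange. So there are at most $n^3/\delta^2$ exchanges, each found by checking $O(n^r)$ sets.

Let $A$ be the output and let $O$ be optimal for $w$, so that $W\le w(O)$. Applying Theorem~\ref{thm:gap} to $\tilde w$ gives
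\[
w(O)\le\theta\,\tilde w(O)+\theta n\le\alpha_k\,\theta\,\tilde w(A)+\delta W\le\alpha_k\,w(A)+\delta\,w(O).\qedhere
\]
\end{proof}

\end{document}
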